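\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\ori}{ori}
\DeclareMathOperator{\per}{pm}

\title{Counting the realisations of a rigid graph is \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid graph with generic edge lengths has finitely many realisations in $d$-space up to isometries, and a basic task in distance geometry is to find out how many.
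We prove that this task is $\sP$-hard for every $d\geq 2$, even for minimally rigid graphs, whether one counts complex realisations or asks for the largest possible number of real ones.
The same method shows that, for large $n$, the maximum number of real realisations of a minimally $d$-rigid graph on $n$ vertices is $2^{(d-O(\log d))n}$.
Thus the exponent in B\'ezout's bound is asymptotically correct over the reals.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph.
A \emph{realisation} of $G$ in $\RR^d$ or $\CC^d$ assigns a point $p(v)$ to each vertex $v$.
Writing $\|x\|^2=\sum_i x_i^2$, we call realisations $p$ and $q$ \emph{equivalent} when
\[
    \|p(u)-p(v)\|^2=\|q(u)-q(v)\|^2 \qquad\text{for all } uv\in E .
\]
The graph is \emph{$d$-rigid} if the realisations equivalent to a generic one fall into finitely many classes under isometries.
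It is \emph{minimally $d$-rigid} if, in addition, this fails after any edge is deleted.
Counting the classes gives two graph invariants.
\begin{enumerate}
    \item The \emph{complex realisation number} $c_d(G)$ is the number of classes over $\CC$. It is the same for all generic $p$.
    \item The \emph{real realisation number} $r_d(G)$ is the maximum, over generic real $p$, of the number of classes over $\RR$.
\end{enumerate}

On the line, both numbers can be read from the block decomposition of $G$ \cite{DG}.
In the plane, Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho \cite{CGGKLS} found a recursion that computes $c_2$ for minimally rigid graphs in exponential time.
It was extended to all rigid graphs in \cite{DGSTW}, and a tropical formula for $c_2$ was given in \cite{CDGMNRS}.
For the other invariants one falls back on solving polynomial systems.
It has remained open whether any of these numbers can be computed in polynomial time when $d\geq2$, and we know of no earlier hardness result for them.
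Saxe's theorem \cite{Saxe}, that realisability with prescribed edge lengths is NP-hard, relies on arithmetic coincidences among the lengths.
It says nothing about generic lengths, where the input is only a graph.
Indeed, Dewar, Nixon and Smith recently showed that the generic problem is usually easy.

\begin{theorem}[Dewar, Nixon and Smith \cite{DNS}]\label{thm:dns}
    Fix $d$. Asymptotically almost surely, every graph $G$ of minimum degree at least $d$ in the Erd\H{o}s--R\'enyi process on $n$ vertices satisfies $c_d(G)=r_d(G)=2^{n-t}$, where $t$ is the number of vertices in the $(d+1)$-core of $G$.
\end{theorem}

We show that the worst case is intractable in every dimension other than one.

\begin{theorem}\label{thm:hard}
    Fix $d\geq 2$. Computing $c_d(G)$ is $\sP$-hard, and so is computing $r_d(G)$, even when $G$ is required to be minimally $d$-rigid.
\end{theorem}

This follows from a formula of the same shape as Theorem~\ref{thm:dns}, in which the power of two is multiplied by a permanent.
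Let $\per(B)$ denote the number of perfect matchings of a graph $B$.

\begin{theorem}\label{thm:formula}
    Fix $d\geq 2$. Given a bipartite graph $B$ with $m\geq1$ edges and $\per(B)\geq1$, one can construct in polynomial time a minimally $d$-rigid graph $G$, on $n$ vertices say, with the following properties.
    \begin{enumerate}[label=(\roman*)]
        \item If $d\geq3$, then $n=O(m)$, some vertex of $G$ is adjacent to all the others, and
        \[
            c_d(G)=r_d(G)=2^{n-d-1}\per(B).
        \]
        \item If $d=2$, then $n=O(m^2)$ and
        \[
            2^{n-3}\big(\per(B)-1\big)<r_2(G)\leq c_2(G)\leq 2^{n-3}\per(B).
        \]
    \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:eth}
    Assume the counting exponential time hypothesis. On minimally $d$-rigid graphs with $n$ vertices, neither $c_d$ nor $r_d$ can be computed in time $2^{o(n)}$ when $d\geq3$, or in time $2^{o(\sqrt n)}$ when $d=2$.
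\end{corollary}

We also obtain hardness on spheres and for positive semidefinite (PSD) matrix completion (Corollary~\ref{cor:psd}).
In the plane the classification is exact, as $2c_2$ is $\sP$-complete on minimally rigid graphs (Proposition~\ref{prop:member}).

Our construction resembles the mechanism behind Theorem~\ref{thm:dns}.
In \cite{DNS} the graph is split into a globally rigid core and a remainder, and the remainder is oriented acyclically with every out-degree equal to $d$.
The vertices can then be placed one at a time, and each doubles both the real and the complex count.
We consider graphs that have \emph{many} orientations with out-degree $d$ outside a core.
These orientations contain directed cycles, so for generic lengths there is no order in which to place the vertices.
We find special lengths at which the cycles break.
Each orientation then yields its own doubling sequence and its own family of real realisations, and all these realisations survive a generic perturbation.

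The matching upper bound is due to Bartzos, Emiris and Schicho \cite{BES}, who expressed a multihomogeneous B\'ezout bound through orientations and through permanents.
That such bounds are hard to evaluate is familiar, compare \cite{DGH}.
What we add is that the bound is attained, or very nearly attained, by real solutions on a class of graphs rich enough to encode every permanent.

\subsection{Graphs with many real realisations}

Let $R_d(n)$ be the maximum of $r_d(G)$ over minimally $d$-rigid graphs on $n$ vertices.
The study of this function goes back to Borcea and Streinu \cite{BS}.
B\'ezout's theorem gives $R_d(n)\leq 2^{dn}$, and the base of the exponential has since been lowered by a factor polynomial in $d$ \cite{BEV}.
The lower bounds known to us come from gluing copies of small graphs found by computer in low dimensions.
Bartzos, Emiris, Legersk\'y and Tsigaridas \cite{BELT} obtain bases of about $2.378$ for $d=2$ and $2.655$ for $d=3$; see \cite{GKT,SRAL} for the complex analogue.
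Our method determines the base up to a factor polynomial in $d$.

\begin{theorem}\label{thm:growth}
    For every $d\geq3$,
    \[
        \liminf_{n\to\infty}R_d(n)^{1/n}\;\geq\;\frac{2^{3-d}}{d}\binom{2d-2}{d-1}.
    \]
\end{theorem}

The right-hand side is asymptotic to $2^{d+1}/(\sqrt{\pi}\,d^{3/2})$ as $d\to\infty$.
It equals $3.5$, $5.25$ and $8.25$ for $d=5,6,7$.
For $d\leq 4$ it does not exceed the base $2.655$ above.

\subsection{Layout of paper}

Section~\ref{sec:prelims} collects what we need about realisation numbers, pinned graphs and counting problems.
Section~\ref{sec:proof} proves Theorem~\ref{thm:formula} and deduces the complexity results.
Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Realisation numbers}

A realisation is \emph{generic} if its coordinates are algebraically independent over $\QQ$.
Isometries are the maps $x\mapsto Ax+b$ with $A^\top A=I$, so reflections are included and $c_d(K_{d+1})=1$.
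We use the following standard facts; see \cite{AR,DG,DNSd}.
A graph on $n\geq d+1$ vertices that has an infinitesimally rigid realisation in $\RR^d$ is $d$-rigid.
It is minimally $d$-rigid if it also has exactly $dn-\binom{d+1}{2}$ edges.
Every $d$-rigid graph satisfies $r_d(G)\leq c_d(G)<\infty$.
A \emph{$0$-extension} adds a new vertex of degree $d$, and it preserves minimal $d$-rigidity.

\begin{lemma}[{\cite[Proposition 4.5]{DNSd}}]\label{lem:0ext}
    A $0$-extension of a $d$-rigid graph with at least $d+1$ vertices doubles $r_d$.
\end{lemma}

\subsection{Pinned graphs and their orientations}

A \emph{$d$-pinned graph} is a pair $(G,K)$, where $G=(V,E)$ is a graph, $K\subseteq V$ is a non-empty independent set, and $|E|=d|U|$ for $U=V\setminus K$.
We call $K$ the \emph{core} and its elements \emph{anchors}.
Given positions $a\colon K\to\RR^d$ and squared lengths $\lambda\in\RR^E$, consider the square system
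\begin{equation}\label{eq:system}
    \|x(u)-x(v)\|^2=\lambda_{uv}\quad(uv\in E),\qquad\text{where } x|_K=a,
\end{equation}
in the unknowns $x(u)$, $u\in U$.
A real solution $x$ is \emph{regular} if the Jacobian is invertible at $x$.
Equivalently, zero is the only \emph{motion} of $x$, that is, the only map $\dot x\colon V\to\RR^d$ that vanishes on $K$ and satisfies
\[
    \big(x(u)-x(v)\big)\cdot\big(\dot x(u)-\dot x(v)\big)=0\qquad(uv\in E).
\]
By the implicit function theorem, regular solutions \emph{persist}: after a small change of $(a,\lambda)$ there is a regular solution close to each of them.
Let $s_d(G,K)$ be the maximum number of regular real solutions over all $(a,\lambda)$.

An orientation of $G$ is \emph{admissible} if every vertex of $U$ has out-degree $d$.
The anchors then have out-degree $0$.
Let $\ori(G,K)$ be the number of admissible orientations.
The next bound is that of Bartzos, Emiris and Schicho, and we include its short proof.

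\begin{lemma}[\cite{BES}]\label{lem:bezout}
    For any complex $a$ and $\lambda$, the system \eqref{eq:system} has at most $2^{|U|}\ori(G,K)$ isolated complex solutions.
\end{lemma}

\begin{proof}
    For each $u\in U$, add an unknown $\sigma_u$ and the equation $\sigma_u=\|x(u)\|^2$.
    Substituting $\sigma_u$ for $\|x(u)\|^2$ in \eqref{eq:system} makes each edge equation of degree at most one in each group of unknowns $(x(u),\sigma_u)$.
    By the multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated solutions is at most the coefficient of $\prod_{u\in U}t_u^{d+1}$ in
    \[
        \prod_{u\in U}2t_u\prod_{uv\in E}(t_u+t_v),\qquad\text{where } t_v=0 \text{ for } v\in K.
    \]
    Choosing a term of $t_u+t_v$ amounts to choosing the tail of $uv$, so this coefficient is $2^{|U|}\ori(G,K)$.
\end{proof}

One choice of lengths will be used twice.
Suppose that an anchor $o$ is adjacent to all of $U$.
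Put $o$ at the origin and the other anchors at unit vectors, and let $\lambda$ be $1$ on the edges at $o$ and $2$ on all other edges.
After an invertible linear change of the equations, \eqref{eq:system} becomes the \emph{orthogonality system}
\begin{equation}\label{eq:orth}
    \|x(u)\|^2=1\quad(u\in U),\qquad x(u)\cdot x(v)=0\quad(uv\in E,\ u,v\neq o).
\end{equation}

\subsection{Counting problems}

Hardness and completeness refer to polynomial-time Turing reductions.
The counting exponential time hypothesis \cite{DHMTW} asserts that, for some $\varepsilon>0$, the satisfying assignments of a 3-CNF formula in $n$ variables cannot be counted in time $2^{\varepsilon n}$.

\begin{theorem}[Valiant \cite{Valiant}; Curticapean \cite{Cur}]\label{thm:permanent}
    Computing $\per(B)$ for bipartite graphs $B$ is $\sP$-hard.
    Under the counting exponential time hypothesis it cannot be done in time $2^{o(m)}$, where $m$ is the number of edges of $B$.
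\end{theorem}

A \emph{weighted graph} $(H,f)$ is a simple graph $H$ with a function $f\colon V(H)\to\{0,1,2\}$ such that $\sum_v f(v)=|E(H)|$.
An \emph{$f$-orientation} of $H$ is one in which each vertex $v$ has out-degree $f(v)$.
We write $\ori(H,f)$ for the number of these.

\begin{lemma}\label{lem:matching}
    Given a bipartite graph $B$ with $m\geq1$ edges and $\per(B)\geq1$, one can construct in polynomial time a weighted graph $(H,f)$ with $O(m)$ vertices and edges such that $\ori(H,f)=\per(B)$.
\end{lemma}

\begin{proof}
    While some vertex $v$ has degree at least $4$, replace it by a path $v'yv''$, giving two of its edges to $v'$ and the rest to $v''$.
    This keeps the graph bipartite and preserves the number of perfect matchings.
    After at most $2m$ steps we reach a bipartite graph $H$ with all degrees in $\{1,2,3\}$.
    Its classes $X$ and $Y$ have equal size.
    Set $f=1$ on $X$ and $f(y)=\deg(y)-1$ for $y\in Y$.
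    An orientation is an $f$-orientation exactly when the edges directed from $X$ to $Y$ form a perfect matching.
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:proof}

The argument has three steps.
\begin{enumerate}
    \item In Proposition~\ref{prop:brace} we brace the core of a pinned graph by $0$-extensions.
    This gives a minimally rigid graph whose realisation numbers are squeezed between multiples of $s_d$ and of $\ori$.
    \item We subdivide the edges of a weighted graph and anchor the new vertices.
    For $d\geq3$, Lemma~\ref{lem:sphere} shows that every orientation then contributes its full share of $2^{|U|}$ real solutions.
    \item For $d=2$, Lemma~\ref{lem:plane} uses long chains of rhombi to obtain all but an exponentially small fraction of that share.
\end{enumerate}

\subsection{Bracing the core}

Let $d\geq2$, let $(G,K)$ be a $d$-pinned graph, and fix $o\in K$.
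Define $\widehat G$ as follows.
Put $b_0=o$, and add new vertices $b_1,\ldots,b_d$ and all edges among $b_0,\ldots,b_d$.
For each $z\in K\setminus\{o\}$, add a new vertex $z'$ adjacent to $b_0,\ldots,b_{d-1}$, and join $z$ to $z'$, to $b_d$ and to $b_0,\ldots,b_{d-3}$ (this last list is empty when $d=2$).
The number $n$ of vertices of $\widehat G$ satisfies
\begin{equation}\label{eq:n}
    n-d-1=|U|+2(|K|-1).
\end{equation}
If $d\geq3$ and $o$ is adjacent to all of $U$, then $o$ is adjacent to every other vertex of $\widehat G$.

\begin{proposition}\label{prop:brace}
    If $s_d(G,K)\geq1$, then $\widehat G$ is minimally $d$-rigid and
    \[
        2^{n-d-1}\,\frac{s_d(G,K)}{2^{|U|}}\;\leq\; r_d(\widehat G)\;\leq\; c_d(\widehat G)\;\leq\;2^{n-d-1}\ori(G,K).
    \]
\end{proposition}

\begin{proof}
    Let $G^\circ$ be $\widehat G$ without the edges among $b_0,\ldots,b_d$.
    It has $d(n-d-1)$ edges, so it is a $d$-pinned graph with core $\{b_0,\ldots,b_d\}$.

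    Write $s=s_d(G,K)$ and choose $(a,\lambda)$ with $s$ regular real solutions.
    By persistence we may assume that $a$ is generic.
    There is also $\varepsilon>0$ such that at least $s$ regular solutions remain whenever each anchor is moved by less than $\varepsilon$.
    Put $b_0$ at $a(o)$ and $b_1,\ldots,b_d$ at further generic points, and identify these vertices with their positions.
    Let $\Pi$ be the hyperplane through $b_0,\ldots,b_{d-1}$.

    We choose the remaining lengths so that all placements of the core are almost the same.
    Fix $z\in K\setminus\{o\}$, and let $y$ be the point where the line through $b_d$ and $a(z)$ meets $\Pi$.
    The $d$ points $y,b_d,b_0,\ldots,b_{d-3}$ span a hyperplane $\Pi_z$, which contains $a(z)$.
    Choose $w\notin\Pi_z$ within distance $\varepsilon/2$ of $a(z)$, and give the $d$ new edges at $z$ the lengths they have when $z$ is at $w$ and $z'$ is at $y$.
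    With $z'$ at $y$, these $d$ equations have two regular solutions for $z$, namely $w$ and its mirror image in $\Pi_z$.
    Both are within $\varepsilon/2$ of $a(z)$.
    Next choose $y'\notin\Pi$ very close to $y$, and give the edges from $z'$ to $b_0,\ldots,b_{d-1}$ the lengths they have when $z'$ is at $y'$.
    Then $z'$ has two regular positions, $y'$ and its mirror image in $\Pi$.
    By persistence, each of them leaves two regular positions for $z$, within $\varepsilon$ of $a(z)$.

    This gives $4^{|K|-1}$ placements of the vertices $z$ and $z'$, and each extends to $U$ in at least $s$ regular ways.
    The Jacobian of the system for $G^\circ$ is block triangular, so that system has at least $4^{|K|-1}s$ regular real solutions.
    Any one of them is an infinitesimally rigid realisation of $\widehat G$.
    Since $\widehat G$ has $dn-\binom{d+1}2$ edges, it is minimally $d$-rigid.
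    Perturb one solution to a generic realisation $p$.
    By persistence there are at least $4^{|K|-1}s$ real realisations equivalent to $p$ that agree with $p$ on $b_0,\ldots,b_d$.
    These points are affinely independent, so no two of the realisations differ by an isometry.
    With \eqref{eq:n}, this proves the first inequality.

    For the last inequality, let $p$ be generic.
    Every equivalent complex realisation can be moved by a unique isometry so as to agree with $p$ on $b_0,\ldots,b_d$.
    So $c_d(\widehat G)$ is the number of complex solutions of a system \eqref{eq:system} for $G^\circ$, and these are isolated because there are finitely many.
    In an admissible orientation of $G^\circ$, each $z'$ points to $b_0,\ldots,b_{d-1}$.
    Hence each $z$ points along its $d$ new edges and along no edge of $G$.
    Thus $G^\circ$ has exactly $\ori(G,K)$ admissible orientations, and Lemma~\ref{lem:bezout} applies.
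\end{proof}

\subsection{Anchored subdivisions}

Let $(H,f)$ be a weighted graph with $\ell$ edges, and let $k\geq1$.
Form $H_k$ by replacing each edge of $H$ with a path that has $k+1$ \emph{interior} vertices.
Attach one new pendant anchor to each interior vertex, and $2-f(v)$ new pendant anchors to each $v\in V(H)$.
Then $|U|=|V(H)|+(k+1)\ell$, and the number of edges is $(2k+3)\ell+2|V(H)|-\ell=2|U|$.
So $H_k$ is $2$-pinned.
For $d\geq3$, form the $d$-pinned graph $H^d_1$ from $H_1$ by adding $d-2$ further anchors $o,z_4,\ldots,z_d$, each adjacent to all of $U$.
We omit the core from the notation for these graphs.

In an admissible orientation of $H_k$ or $H_1^d$, each interior vertex is the tail of exactly one edge of its path, so each path is a directed path.
Each $v\in V(H)$ is the first vertex of exactly $f(v)$ of these paths.
The converse also holds, and so
\begin{equation}\label{eq:ori}
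    \ori(H_k)=\ori(H_1^d)=\ori(H,f).
\end{equation}

\begin{lemma}\label{lem:sphere}
    If $d\geq3$, then $s_d(H_1^d)\geq2^{|U|}\ori(H,f)$.
\end{lemma}

\begin{proof}
    We use the orthogonality system \eqref{eq:orth}, with $z_i$ at the $i$th standard basis vector.
    This confines $U$ to the unit sphere of $\RR^3$, the span of the first three basis vectors.
    The other anchors will also lie on this sphere.

    For an edge $e=vw$ of $H$, let its path be $v,u_{e,v},u_{e,w},w$.
    Let $P_{e,v}$ and $P_{e,w}$ be the positions of the pendant anchors of $u_{e,v}$ and $u_{e,w}$.
    Choose $(P_{e,v},P_{e,w})$ to be a uniformly random orthonormal pair in $\RR^3$, and place each pendant anchor of a vertex of $H$ uniformly on the sphere, all independently.
    Call two pendant anchors \emph{unrelated} unless they belong to the same edge of $H$.
    Almost surely, no two unrelated anchors are parallel or orthogonal, and any three pairwise unrelated anchors are linearly independent.
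    Fix such a choice.

    Given an $f$-orientation, place the vertices of $U$ in three rounds.
    \begin{enumerate}[label=(\arabic*)]
        \item For each edge $e$ directed from $v$ to $w$, put $x(u_{e,v})=\pm P_{e,w}$.
        \item Each $v\in V(H)$ now has exactly two placed neighbours in $H_1$: there are $f(v)$ from round (1), and $2-f(v)$ anchors.
        Up to sign, their positions are those of two unrelated anchors.
        Let $x(v)$ be either unit vector of $\RR^3$ orthogonal to both.
        \item For each edge $e$ directed from $v$ to $w$, let $x(u_{e,w})$ be either unit vector of $\RR^3$ orthogonal to $x(w)$ and $P_{e,w}$.
    \end{enumerate}
    In round (3), the two anchors that determine $x(w)$ are unrelated to those of $e$.
    They are not orthogonal to $P_{e,w}$, so $x(w)$ is not parallel to $P_{e,w}$, and there are exactly two choices.
    Their span does not contain $P_{e,v}$, so $x(w)\cdot P_{e,v}\neq0$.
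    Therefore
    \begin{equation}\label{eq:notparallel}
        x(u_{e,w})\text{ is not parallel to }P_{e,v}.
    \end{equation}
    The equation of the middle edge holds because $x(u_{e,v})=\pm P_{e,w}$, and the other equations hold by construction.
    So each $f$-orientation yields $2^{|U|}$ solutions.
    By (1) and \eqref{eq:notparallel}, a solution determines the orientation that it came from.

    It remains to check regularity.
    Let $\dot x$ be a motion.
    Each $\dot x(u)$ lies in $\RR^3$ and is orthogonal to $x(u)$, and $\dot x(u)\cdot x(u')+x(u)\cdot\dot x(u')=0$ on every edge $uu'$ of $H_1$.
    Let $e$ be directed from $v$ to $w$.
    The anchor of $u_{e,w}$ gives $\dot x(u_{e,w})\cdot P_{e,w}=0$, that is, $\dot x(u_{e,w})\cdot x(u_{e,v})=0$.
    The middle edge then gives $\dot x(u_{e,v})\cdot x(u_{e,w})=0$.
    Thus $\dot x(u_{e,v})$ is orthogonal to $x(u_{e,v})$, $P_{e,v}$ and $x(u_{e,w})$.
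    By \eqref{eq:notparallel} these vectors form a basis of $\RR^3$.
    So $\dot x$ vanishes on the vertices of round (1).
    Each vertex of a later round has two earlier neighbours in $H_1$ with linearly independent positions, so $\dot x$ vanishes there too.
\end{proof}

\subsection{Chains of rhombi}

In the plane we replace the orthonormal pairs by rhombi.
A rhombus of bars can move as a parallelogram, but it can also fold so that two opposite corners coincide.
These folded branches are a well-known obstacle in proofs of Kempe's universality theorem \cite{KM}.
Here they are what we need, because a folded rhombus passes no information along the chain.

\begin{lemma}\label{lem:plane}
    For every $k\geq1$ we have $s_2(H_k)\geq 2^{|U|}(1-2^{-k})^{\ell}\ori(H,f)$.
\end{lemma}

\begin{proof}
    Consider a path with interior vertices $u_0,\ldots,u_k$, and let $P_0,\ldots,P_k$ be the positions of their anchors.
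    We give length $1$ to the edges $u_{i-1}u_i$ and to the edge from each $u_i$ to its anchor.
    The \emph{steps} $h_i=P_i-P_{i-1}$ of the path will be pairwise non-parallel unit vectors.
    The \emph{terminal positions} of $u_0$ are the points $P_0+h_t$, and those of $u_k$ are the points $P_k-h_t$, for $1\leq t\leq k$.
    The only terminal position of an anchor is its own position.

    \begin{claim}\label{claim:lengths}
        The anchors, and the lengths of the edges at $V(H)$, can be chosen so that the following holds.
        Let $v\in V(H)$, and put any two of its neighbours at terminal positions.
        \begin{enumerate}[label=(\alph*)]
            \item The two circles to which these neighbours confine $v$ meet transversally in two points.
            \item Put $v$ at either point. Let $u$ be a third neighbour of $v$ that is an interior vertex, with anchor at $P$.
            The two circles to which $v$ and $P$ confine $u$ meet transversally in two points $x(u)$.
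            For neither of them is $x(u)-P$ parallel to a step of the path containing $u$.
        \end{enumerate}
    \end{claim}

    \begin{proof}[Proof of claim]
        Begin with all anchors at distinct integer points of the horizontal axis, with $h_i=(1,0)$ for every step.
        Each neighbour of $v$ then has a single terminal position, and these positions are distinct points of the axis.
        Give each edge at $v$ the distance from $(0,1)$ to the terminal position of its other end.
        The circles in (a) meet transversally at $(0,1)$ and $(0,-1)$.
        The circles in (b) both pass through the terminal position of $u$.
        This point is not collinear with their centres $P$ and $(0,\pm1)$, so they also meet transversally in two points.

        There are finitely many configurations to consider, and transversal intersections persist.
        So we may tilt the steps slightly to make them pairwise non-parallel, and we may then vary the lengths at $V(H)$ in a small open set.
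        The last assertion of (b) can fail only if $\lambda_{vu}=\|x(v)-(P\pm h_t)\|^2$ for some $t$.
        Here $x(v)$ is a continuous function of two lengths other than $\lambda_{vu}$.
        Failure is therefore confined to finitely many sets of measure zero, which we avoid.
    \end{proof}

    Fix an $f$-orientation.
    For an edge directed from $v$ to $w$, label its path so that $u_0$ is adjacent to $w$ and $u_k$ is adjacent to $v$.
    (Reversing the labels reverses the order and the signs of the steps, and leaves the terminal positions unchanged.)
    For each path choose a non-empty set $F\subseteq\{1,\ldots,k\}$ of \emph{folds}.
    Place the vertices in four rounds.
    \begin{enumerate}[label=(\arabic*)]
        \item On each path, put $u_k$ at the terminal position $P_k-h_t$, where $t=\max F$.
        \item Each $v\in V(H)$ now has exactly two placed neighbours. Put $v$ at either point given by (a).
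        \item On each path, put $u_0$ at either point given by (b), and set $\theta_0=x(u_0)-P_0$.
        \item For $i=1,\ldots,k$, put $x(u_i)=P_i+\theta_i$, where $\theta_i=-h_i$ if $i\in F$ and $\theta_i=\theta_{i-1}$ otherwise.
    \end{enumerate}
    Round (4) agrees with round (1) at $u_k$.
    The edge vector $x(u_i)-x(u_{i-1})=h_i+\theta_i-\theta_{i-1}$ equals $-\theta_{i-1}$ if $i\in F$, and $h_i$ otherwise.
    It is a unit vector in both cases, so $x$ is a solution.

    We have $\theta_{i-1}\in\{\theta_0,-h_1,\ldots,-h_{i-1}\}$, so $\theta_{i-1}$ is not parallel to $h_i$.
    In particular the two options for $\theta_i$ differ, and $F$ can be recovered from $x$ once the orientation is known.
    The orientation can be recovered too, since $\theta_k$ is parallel to a step and $\theta_0$ is not.
    The number of distinct solutions obtained is thus
    \[
        \ori(H,f)\,(2^k-1)^{\ell}\,2^{|V(H)|}\,2^{\ell}=2^{|U|}(1-2^{-k})^\ell\ori(H,f).
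    \]

    Finally, let $\dot x$ be a motion of one of them.
    For $i\geq1$, the edges from $u_i$ to its anchor and to $u_{i-1}$ are parallel to $h_i$ and $\theta_{i-1}$ in some order.
    Hence $\dot x(u_{i-1})=0$ implies $\dot x(u_i)=0$.
    Now let $i\in F$.
    The anchor of $u_{i-1}$ gives $\dot x(u_{i-1})\cdot\theta_{i-1}=0$.
    The edge $u_{i-1}u_i$ is parallel to $\theta_{i-1}$, so $\dot x(u_i)\cdot\theta_{i-1}=0$.
    The anchor of $u_i$ gives $\dot x(u_i)\cdot h_i=0$, and so $\dot x(u_i)=0$.
    Since $F$ is non-empty, $\dot x(u_k)=0$ on every path.
    By the transversality in Claim~\ref{claim:lengths}, $\dot x$ then vanishes on $V(H)$ and at every $u_0$.
    It therefore vanishes everywhere.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
    Take $(H,f)$ from Lemma~\ref{lem:matching}, with $\ell=O(m)$ edges.
    If $d\geq3$, brace $H_1^d$ using the anchor $o$.
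    By \eqref{eq:ori} and Lemma~\ref{lem:sphere}, both outer terms in Proposition~\ref{prop:brace} equal $2^{n-d-1}\per(B)$.
    This proves (i).

    If $d=2$, brace $H_k$ with $k=2\ell$, so that $n=O(m^2)$.
    As $\per(B)=\ori(H,f)\leq2^\ell$, we have
    \[
        (1-2^{-k})^\ell\per(B)\geq\per(B)-\ell\,2^{-k}2^{\ell}>\per(B)-1.
    \]
    Now (ii) follows from \eqref{eq:ori}, Lemma~\ref{lem:plane} and Proposition~\ref{prop:brace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} and Corollary~\ref{cor:eth}]
    Whether a bipartite graph $B$ has a perfect matching can be decided in polynomial time.
    If it has one, construct $G$ as in Theorem~\ref{thm:formula}. Then
    \[
        \per(B)=\big\lceil c_d(G)/2^{n-d-1}\big\rceil=\big\lceil r_d(G)/2^{n-d-1}\big\rceil .
    \]
    Both statements follow from Theorem~\ref{thm:permanent} and the bounds on $n$.
\end{proof}

\begin{remark}
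    Two vertices joined by $q$ internally disjoint paths of length three form a bipartite graph with $q$ perfect matchings.
    So for $d\geq3$, every odd positive integer is the odd part of a realisation number.
    Realisation numbers that are themselves odd are studied in \cite{DNSodd}.
\end{remark}

Let $c_d^*(G)$ and $r_d^*(G)$ be the realisation numbers of $G$ on the $d$-sphere.
Let $G*o$ be the graph obtained by adding a vertex $o$ adjacent to all of $G$.
Then $c_d^*(G)=c_{d+1}(G*o)$ by \cite{DG}, and $r_d^*(G)=r_{d+1}(G*o)$ by \cite[Proposition 4.2]{DNS}.
Now suppose that a generic PSD matrix of rank $d$ is known on its diagonal and at the positions given by the edges of $G$.
By \cite[Proposition 4.4]{DNS}, it has $c^*_{d-1}(G)$ complex completions of rank at most $d$, and the maximum possible number of real PSD completions of rank at most $d$ is $r^*_{d-1}(G)$.
The graphs in Theorem~\ref{thm:formula}(i) have the form $G*o$, which gives the following.

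\begin{corollary}\label{cor:psd}
    For fixed $d\geq2$, computing $c_d^*$ or $r_d^*$ is $\sP$-hard.
    For fixed $d\geq3$, it is $\sP$-hard to compute, from the pattern of known entries, the number of complex completions of a generic rank-$d$ partial PSD matrix with known diagonal, or the maximum number of its real completions.
\end{corollary}

In the plane, a matching upper bound on the complexity can be read from the tropical formula of \cite{CDGMNRS}.

\begin{proposition}\label{prop:member}
    On minimally $2$-rigid graphs, the function $2c_2$ is $\sP$-complete.
\end{proposition}

\begin{proof}
    Only membership in $\sP$ remains to be shown.
    Let $\Sigma\subseteq\RR^E/\RR\mathbf 1$ be the Bergman fan of the cycle matroid of $G$.
    Its maximal cones have weight one, and each is generated by the indicator vectors of a maximal chain of flats.
    By \cite{CDGMNRS}, $2c_2(G)$ is the intersection number of $\Sigma$ and $-\Sigma$.
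    By the fan displacement rule \cite{FS}, this counts the ordered pairs of maximal cones $(\sigma,\tau)$ whose sum contains a fixed generic vector $\xi$, each weighted by the index of the lattice that the two cones generate.

    The indicator vectors of two chains of sets form a totally unimodular matrix, so every such index is $1$.
    For the same reason, each proper subspace spanned by such vectors is orthogonal to a non-zero vector with entries in $\{0,\pm1\}$.
    Hence $\xi=(1,2,4,\ldots)$ is generic.
    Whether $\xi\in\sigma+\tau$ can be tested in polynomial time.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

Subdividing edges wastes vertices, so for Theorem~\ref{thm:growth} we must break the cycles in another way.
We use the orthogonality system \eqref{eq:orth} with a different basis at each vertex.
The bases are chosen so that each equation $x(u)\cdot x(v)=0$ is close to a product of a linear form in $x(u)$ and a linear form in $x(v)$.
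Orienting the edge then means choosing which factor vanishes, as in the start systems of \cite{MS}.
The changes of basis have to be consistent around cycles, and we arrange this by indexing the vertices with elements of a solvable matrix group.

\subsection{Triangular matrices of rank one}

Fix $d\geq3$ and put $\Delta=2d-2$.
Let $\cI$ be the family of sets $I\subseteq[\Delta]$ such that
\[
    |I|=d-1\qquad\text{and}\qquad |I\cap[2i-1]|\leq i-1\quad\text{for }1\leq i\leq d-1 .
\]
These are the sets of down-steps of Dyck paths of length $\Delta$.
So $|\cI|$ is the Catalan number $C=\frac1d\binom{2d-2}{d-1}$.
Every $I\in\cI$ contains $\Delta$ and does not contain $1$.

\begin{lemma}\label{lem:vectors}
    There are vectors $\alpha_j,\beta_j\in\RR^d$, $j\in[\Delta]$, such that the matrices $\alpha_j\beta_j^\top$ are distinct and upper triangular, and the following hold for every $I\in\cI$.
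    \begin{enumerate}[label=(\roman*)]
        \item If $j\notin I$, then $\{\alpha_l:l\in I\}\cup\{\alpha_j\}$ is a basis of $\RR^d$.
        \item If $j\in I$, then $\{\beta_l:l\notin I\}\cup\{\beta_j\}$ is a basis of $\RR^d$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Give $j$ the \emph{type} $\tau(j)=\lfloor j/2\rfloor+1$.
    Choose $\alpha_j$ generically with support $\{1,\ldots,\tau(j)\}$ and $\beta_j$ generically with support $\{\tau(j),\ldots,d\}$.
    The matrices $\alpha_j\beta_j^\top$ are then distinct and upper triangular.

    For $1\leq i<d$, the indices of type at most $i$ form the set $[2i-1]$, and $I\cup\{j\}$ contains at most $i$ of them.
    So when $I\cup\{j\}$ is listed in increasing order, its $i$th member has type at least $i$.
    The corresponding vector may be specialised to the $i$th standard basis vector.
    Hence the determinant in (i) is not identically zero.

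    There are $2d-2i-1$ indices of type greater than $i$, and $I$ contains at least $d-i$ of them.
    So $([\Delta]\setminus I)\cup\{j\}$ contains at most $d-i$ of them.
    The same argument with the coordinates reversed proves (ii).
\end{proof}

\subsection{A graph with many labellings}

Let $T$ be an indeterminate, and let $S_j=I_d+T\alpha_j\beta_j^\top\in\mathrm{GL}_d(\RR(T))$.
These matrices are upper triangular, so the group $\Gamma$ that they generate is solvable, and hence amenable.
Fix $\varepsilon>0$.
By F{\o}lner's criterion \cite{Folner} there is a finite non-empty set $F\subseteq\Gamma$ with $|FS_j\setminus F|\leq\varepsilon|F|$ for every $j$.

Let $N$ be a multiple of $C$.
Let $U$ consist of a \emph{left} and a \emph{right} copy of $F\times[N]$, so that $|U|=2|F|N$.
For each $g\in F$ and $j\in[\Delta]$ with $gS_j\in F$, choose a permutation $\pi_{g,j}$ of $[N]$.
Join each left vertex $(g,i)$ to the right vertex $(gS_j,\pi_{g,j}(i))$ by an edge of \emph{colour} $j$.
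The resulting graph is simple, as the $S_j$ are distinct.
A \emph{stub} is a pair $(v,j)$ such that $v$ meets no edge of colour $j$.
There are at most $\varepsilon\Delta|U|$ stubs.

A \emph{labelling} assigns a set $I(v)\in\cI$ to each $v\in U$.
We say that a left vertex $v$ \emph{uses} the colours in $I(v)$, and that a right vertex $v$ uses the colours outside $I(v)$.
The labelling is \emph{consistent} if the colour of each edge is used by exactly one of its ends.
The next lemma is a first moment count over random covering graphs, a standard device described for instance in \cite{Vontobel}.

\begin{lemma}\label{lem:labellings}
    For some choice of the permutations there are at least $\big(2^{2-d}\,C\,(N+1)^{-C/N}\big)^{|U|}$ consistent labellings.
\end{lemma}

\begin{proof}
    Consider the labellings in which, on each of the $2|F|$ sets $\{g\}\times[N]$, every member of $\cI$ appears $N/C$ times.
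    The balanced multinomial coefficient is the largest of at most $(N+1)^C$ coefficients whose sum is $C^N$.
    So there are at least $\big(C^N(N+1)^{-C}\big)^{2|F|}$ such labellings.

    Fix one of them, and choose the permutations uniformly and independently.
    Consistency requires $\pi_{g,j}$ to map one given subset of $[N]$ onto another, namely the sets of indices on the two sides whose labels contain $j$.
    These subsets have the same size, so this has probability at least $2^{-N}$.
    It has probability $1$ when $j\in\{1,\Delta\}$.
    The labelling is therefore consistent with probability at least $2^{-(\Delta-2)|F|N}=2^{-(d-2)|U|}$.
    The lemma follows by taking expectations.
\end{proof}

\subsection{From labellings to realisations}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
    Fix permutations as in Lemma~\ref{lem:labellings}.
    Call a stub $(v,j)$ \emph{active} in a labelling if $v$ uses $j$.
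    By the pigeonhole principle, there is a family $\mathcal L$ of consistent labellings that all have the same active stubs, with
    \[
        |\mathcal L|\geq\big(2^{2-d-\varepsilon\Delta}\,C\,(N+1)^{-C/N}\big)^{|U|}.
    \]
    For each active stub $(v,j)$, add a pendant anchor at $v$.
    Add one more anchor $o$ adjacent to all of $U$.
    Call the resulting graph $G$ and its set of anchors $K$.
    Every vertex of $U$ uses $d-1$ colours, so $G$ has $d|U|$ edges and $(G,K)$ is $d$-pinned.

    Take an unknown $\xi_v$ in the real projective space $\mathbb P^{d-1}$ for each $v\in U$.
    For a real parameter $\delta$, consider the square system
    \begin{equation}\label{eq:limit}
    \begin{aligned}
        (\alpha_j\cdot\xi_v)(\beta_j\cdot\xi_w)+\delta\,\xi_v\cdot\xi_w&=0
            &&\text{for each edge $vw$ of colour $j$, with $v$ on the left,}\\
        \alpha_j\cdot\xi_v&=0&&\text{for each active stub $(v,j)$ on the left,}\\
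        \beta_j\cdot\xi_w&=0&&\text{for each active stub $(w,j)$ on the right.}
    \end{aligned}
    \end{equation}
    Let $\delta=0$ and take a labelling in $\mathcal L$.
    For each left vertex $v$, let $\xi_v$ be orthogonal to $\alpha_j$ for all the colours $j$ that $v$ uses.
    Define $\xi_w$ for each right vertex $w$ in the same way, using the $\beta_j$.
    By Lemma~\ref{lem:vectors} these points are uniquely determined, and they are not orthogonal to the vectors of the unused colours.
    So we obtain a solution of \eqref{eq:limit}, and it determines the labelling.
    In each edge equation exactly one factor vanishes.
    After rescaling its rows, the Jacobian is therefore block diagonal, and the block at a vertex consists of the $d-1$ independent linear forms of its used colours.
    Thus the solution is regular.

    By persistence, \eqref{eq:limit} has at least $|\mathcal L|$ regular real solutions when $\delta>0$ is small.
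    Fix such a $\delta$, small enough that the elements of $F$ become invertible real matrices on setting $T=1/\delta$.
    Change coordinates by putting $x(v)=(g^{-1})^\top\xi_v$ for a left vertex $v=(g,i)$, and $x(w)=g\,\xi_w$ for a right vertex $w=(g,i)$.
    On an edge $vw$ of colour $j$ we have
    \[
        x(v)\cdot x(w)=\xi_v^\top g^{-1}(gS_j)\,\xi_w=\xi_v\cdot\xi_w+\delta^{-1}(\alpha_j\cdot\xi_v)(\beta_j\cdot\xi_w).
    \]
    So the edge equations of \eqref{eq:limit} become $x(v)\cdot x(w)=0$.
    Each stub equation says that $x(v)$ is orthogonal to a fixed unit vector, and we put the corresponding anchor there.
    Every point of $\mathbb P^{d-1}$ has two unit representatives, and the map from the sphere to $\mathbb P^{d-1}$ is a local diffeomorphism.
    Hence \eqref{eq:orth} has at least $2^{|U|}|\mathcal L|$ regular real solutions.

    By Proposition~\ref{prop:brace} and \eqref{eq:n}, the graph $\widehat G$ is minimally $d$-rigid, it has at most $(1+2\varepsilon\Delta)|U|+d+1$ vertices, and
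    \[
        r_d(\widehat G)\geq\big(2^{3-d-\varepsilon\Delta}\,C\,(N+1)^{-C/N}\big)^{|U|}.
    \]
    Given a large $n$, choose the largest multiple $N$ of $C$ for which this bound on the number of vertices is at most $n$.
    Then $|U|=n/(1+2\varepsilon\Delta)-O(1)$.
    Bring the number of vertices up to $n$ by $0$-extensions, which only increase $r_d$ by Lemma~\ref{lem:0ext}.
    This gives
    \[
        \liminf_{n\to\infty}R_d(n)^{1/n}\geq\big(2^{3-d-\varepsilon\Delta}\,C\big)^{1/(1+2\varepsilon\Delta)},
    \]
    and we let $\varepsilon\to0$.
\end{proof}

\begin{remark}
    We do not know whether $\sqrt n$ can be replaced by $n$ in the planar case of Corollary~\ref{cor:eth}.
    Our reduction also says nothing about approximating $c_d$ or $r_d$, and Theorem~\ref{thm:growth} leaves a factor of at most $O(d^{3/2})$ in the base undetermined.
\end{remark}

{\small
\begin{thebibliography}{99}

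\bibitem{AR} L.~Asimow and B.~Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.} 245 (1978).

\bibitem{BELT} E.~Bartzos, I.~Z.~Emiris, J.~Legersk\'y and E.~Tsigaridas. On the maximal number of real embeddings of minimally rigid graphs in $\RR^2$, $\RR^3$ and $S^2$. \emph{J. Symbolic Comput.} 102 (2021).

\bibitem{BES} E.~Bartzos, I.~Z.~Emiris and J.~Schicho. On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs. \emph{Appl. Algebra Engrg. Comm. Comput.} 31 (2020).

\bibitem{BEV} E.~Bartzos, I.~Z.~Emiris and R.~Vidunas. New upper bounds for the number of embeddings of minimally rigid graphs. \emph{Discrete Comput. Geom.} 68 (2022).

\bibitem{BS} C.~Borcea and I.~Streinu. The number of embeddings of minimally rigid graphs. \emph{Discrete Comput. Geom.} 31 (2004).

\bibitem{CGGKLS} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes and J.~Schicho. The number of realizations of a Laman graph. \emph{SIAM J. Appl. Algebra Geom.} 2 (2018).

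\bibitem{CDGMNRS} O.~Clarke, S.~Dewar, D.~Green Tripp, J.~Maxwell, A.~Nixon, Y.~Ren and B.~Smith. A tropical approach to rigidity: counting realisations of frameworks. Preprint, 2025.

\bibitem{Cur} R.~Curticapean. Block interpolation: a framework for tight exponential-time counting complexity. \emph{Inform. and Comput.} 261 (2018).

\bibitem{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman and M.~Wahl\'en. Exponential time complexity of the permanent and the Tutte polynomial. \emph{ACM Trans. Algorithms} 10 (2014).

\bibitem{DG} S.~Dewar and G.~Grasegger. The number of realisations of a rigid graph in Euclidean and spherical geometries. \emph{Algebr. Comb.} 7 (2024).

\bibitem{DGSTW} S.~Dewar, G.~Grasegger, J.~Schicho, A.~K.~Tewari and A.~Warren. Computing the number of realisations of a rigid graph. Preprint, 2025.

\bibitem{DNSd} S.~Dewar, A.~Nixon and B.~Smith. The $d$-dimensional realisation number of a rigid graph. arXiv:2602.20766, 2026.

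\bibitem{DNS} S.~Dewar, A.~Nixon and B.~Smith. The number of realisations of a random graph. arXiv:2605.18487, 2026.

\bibitem{DNSodd} S.~Dewar, A.~Nixon and B.~Smith. Odd realisation numbers of rigid graphs. arXiv:2611.12245, 2026.

\bibitem{DGH} M.~Dyer, P.~Gritzmann and A.~Hufnagel. On the complexity of computing mixed volumes. \emph{SIAM J. Comput.} 27 (1998).

\bibitem{Folner} E.~F{\o}lner. On groups with full Banach mean value. \emph{Math. Scand.} 3 (1955).

\bibitem{FS} W.~Fulton and B.~Sturmfels. Intersection theory on toric varieties. \emph{Topology} 36 (1997).

\bibitem{GKT} G.~Grasegger, C.~Koutschan and E.~Tsigaridas. Lower bounds on the number of realizations of rigid graphs. \emph{Exp. Math.} 29 (2020).

\bibitem{KM} M.~Kapovich and J.~J.~Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology} 41 (2002).

\bibitem{MS} A.~Morgan and A.~Sommese. A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl. Math. Comput.} 24 (1987).

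\bibitem{Saxe} J.~B.~Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. In \emph{Proc. 17th Allerton Conference on Communication, Control and Computing}, 1979.

\bibitem{SRAL} O.~Slyvka, J.~Rube\v{s}, R.~Alves and J.~Legersk\'y. Learning minimally rigid graphs with high realization counts. arXiv:2605.12427, 2026.

\bibitem{Valiant} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979).

\bibitem{Vontobel} P.~O.~Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. \emph{IEEE Trans. Inform. Theory} 59 (2013).

\end{thebibliography}
}

\end{document}
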